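\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cl}{cl}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\gens}{\mathcal{M}}

\title{Removing Degeneracy at Logarithmic Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{90C27; 52A35, 05E45, 68U05}

\begin{document}

\begin{abstract}
An LP-type problem is degenerate if two of its bases have the same value.
Matou\v{s}ek and \v{S}kovro\v{n} showed that such ties cannot always be broken without raising the combinatorial dimension, and asked how large the increase can be.
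We prove a general upper bound: a problem of dimension $D\geq 1$ in which at most $b$ bases share a value has a nondegenerate refinement of dimension at most $1+D^2(1+\ln b)$.
In particular, dimension $O(D^2\log n)$ always suffices for $n$ constraints.
The refinement is obtained by splitting the level sets of the problem one constraint at a time, in an order dictated by a halving rule.
The same method applies to violator spaces and to problems taking the value $-\infty$; for the latter it gives a bound that is attained in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

LP-type problems are an axiomatic model of optimization in which every set of constraints has a value, and this value is already determined by a small subset, called a basis.
They were introduced by Sharir and Welzl \cite{SW} and include linear programming, smallest enclosing balls and many other geometric problems; see \cite{MSW,GMRS} for examples.
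The largest size $D$ of a basis is the \emph{combinatorial dimension}.
It governs the running time of the algorithms of Clarkson \cite{Clarkson} and of Matou\v{s}ek, Sharir and Welzl \cite{MSW}.

Some of the finer results in the theory assume that the problem is \emph{nondegenerate}, meaning that different bases have different values.
Examples are Matou\v{s}ek's algorithm for optimization with few violated constraints \cite{M95} and some of the sampling estimates of G\"artner and Welzl \cite{GW}.
In geometric settings one removes ties by perturbing the input.
An abstract problem has no input to perturb, so one looks instead for a \emph{refinement}: another LP-type problem on the same constraints that keeps all strict inequalities between values.
Matou\v{s}ek and \v{S}kovro\v{n} \cite{MS} proved that every nondegenerate refinement may need dimension at least $(1+\varepsilon)D$ for a fixed $\varepsilon>0$, and raised the problem of how large the increase can be.
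Matou\v{s}ek \cite{M09} improved the factor to $2$ by a topological argument.
These are lower bounds.
For general problems with $n$ constraints, the only upper bound we know of in the literature is the trivial one, $n$, obtained by giving all sets different values.
We replace it by a bound that is logarithmic in $n$.

\begin{maintheorem}\label{thm:A}
Let $(H,w)$ be an LP-type problem of dimension $D\geq1$ with $n$ constraints that does not take the value $-\infty$.
Suppose that at most $b$ of its bases share a value.
Then $(H,w)$ has a nondegenerate refinement of dimension at most
\begin{equation}\label{eq:bound}
1+D^2\bigl(1+\ln\min\{b,\,n/D\}\bigr).
\end{equation}
\end{maintheorem}

Thus, for fixed $D$, a problem whose refinements all have dimension at least $k$ must have exponentially many (in $k$) bases with one and the same value.

In a common variant of the axioms, sets of value $-\infty$ are exempt from the locality axiom.
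Matou\v{s}ek \cite{M09} showed that the dimension increase is then unbounded already for $D=2$.
Theorem~\ref{thm:A} fails in this setting, but a logarithmic bound survives if one counts the right objects.
Closed sets are defined in Section~\ref{sec:closed}.

\begin{maintheorem}\label{thm:B}
Let $(H,w)$ be an LP-type problem of dimension $D\geq2$, possibly taking the value $-\infty$.
Let $m$ be the number of its closed sets plus the number of its maximal sets of value $-\infty$.
Then $(H,w)$ has a nondegenerate refinement of dimension at most
\[
1+\log_{D/(D-1)}(m-1).
\]
For all $D\geq2$ and $t\geq1$ there is such a problem with $m=D^t+1$ whose nondegenerate refinements all have dimension at least $1+(D-1)t$.
Hence the bound is attained for $D=2$, and is sharp up to a factor $2\ln D$ in general.
\end{maintheorem}

Our proof starts from the observation, used in \cite{MS,M09} for lower bounds, that a nondegenerate refinement cuts the level sets of $w$ into intervals of the Boolean lattice; see also \cite{BG}.
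We produce the intervals by a binary search tree.
The rule that selects the next constraint is a form of the halving argument from query learning, as in the work of Maass and Tur\'an \cite{MT} and of Balc\'azar, Castro, Guijarro and Simon \cite{BCGS}.
A recursion of the same kind underlies the logarithmic regularity bounds of Dao, Huneke and Schweig \cite{DHS}.
What we add is that such a tree, placed on each level set, again defines an LP-type problem, and that the axioms supply both hypotheses of the halving argument.
The lower bound in Theorem~\ref{thm:B} is obtained by Matou\v{s}ek's homological method.

We do not determine the exact growth rate for problems without $-\infty$.
In particular, we prove no new lower bound for them, and Theorem~\ref{thm:A} does not answer the question from \cite{MS} of whether the increase can be bounded in terms of $D$ alone.

Section~\ref{sec:background} fixes definitions.
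Section~\ref{sec:splitting} presents the construction, first on an example, and states its extension to violator spaces.
Sections~\ref{sec:trees} and~\ref{sec:lower} treat the two ingredients of the proof, \emph{splitting trees} and \emph{lower complexes}, and can be read in either order.
They are combined in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

Throughout, $H$ is a set of $n$ elements, called constraints.
We write $G\cup h$ and $G\setminus h$ for $G\cup\{h\}$ and $G\setminus\{h\}$.
For $A\subseteq T$, the \emph{interval} $[A,T]$ consists of all $G$ with $A\subseteq G\subseteq T$; its \emph{bottom} is $A$ and its \emph{top} is $T$.

\subsection{LP-type Problems}

\begin{definition}
An \emph{LP-type problem} is a pair $(H,w)$, where $w\colon 2^H\to\Lambda\cup\{-\infty\}$ for a linearly ordered set $\Lambda$, such that for all $F\subseteq G\subseteq H$ and $h\in H$:
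\begin{itemize}
\item[(L1)] $w(F)\leq w(G)$.
\item[(L2)] If $w(F)=w(G)\neq-\infty$ and $w(G\cup h)>w(G)$, then $w(F\cup h)>w(F)$.
\end{itemize}
The problem is \emph{bounded} if $w$ does not take the value $-\infty$.
\end{definition}

A set $B$ is a \emph{basis} if $w(F)<w(B)$ for every $F\subsetneq B$.
A \emph{basis of} $G$ is a basis $B\subseteq G$ with $w(B)=w(G)$.
Every $G$ has one, namely any minimal subset of $G$ of value $w(G)$.
The \emph{dimension} of $(H,w)$ is the largest size of a basis.

\begin{definition}[{\cite{MS}}]
An LP-type problem is \emph{nondegenerate} if distinct bases have distinct values.
An LP-type problem $(H,w')$ is a \emph{refinement} of $(H,w)$ if $w(F)<w(G)$ implies $w'(F)<w'(G)$ for all $F,G\subseteq H$.
\end{definition}

\subsection{Closed Sets and Their Cells}\label{sec:closed}

For $G\subseteq H$ with $w(G)\neq-\infty$, the \emph{closure} of $G$ is
\[
\cl(G):=\{h\in H: w(G\cup h)=w(G)\}\supseteq G .
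\]
The next two lemmas are standard; we include the proofs for completeness.

\begin{lemma}\label{lem:closure}
Let $F\subseteq G$ and $w(F)\neq-\infty$. The following are equivalent:
\textup{(a)}~$w(G)=w(F)$; \textup{(b)}~$\cl(G)=\cl(F)$; \textup{(c)}~$G\subseteq\cl(F)$.
\end{lemma}

\begin{proof}
Assume (a).
Then $\cl(F)\subseteq\cl(G)$ by (L2).
For $h\in\cl(G)$ we have $w(F)\leq w(F\cup h)\leq w(G\cup h)=w(F)$, so $h\in\cl(F)$.
This proves (b), and (b) implies (c) because $G\subseteq\cl(G)$.

Assume (c), and add the elements of $G\setminus F$ to $F$ one at a time.
If the current set $F'$ has value $w(F)$, then $\cl(F')=\cl(F)$ by the first paragraph.
So the next element lies in $\cl(F')$ and does not change the value.
This gives (a).
\end{proof}

A set of the form $V=\cl(G)$ is called \emph{closed}.
By Lemma~\ref{lem:closure} it satisfies $w(V)=w(G)$ and $\cl(V)=V$, and its \emph{cell} can be described in two ways:
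\[
\cell(V):=\{G\subseteq H: w(G)\neq-\infty,\ \cl(G)=V\}=\{G\subseteq V: w(G)=w(V)\}.
\]
The cells partition the sets of value other than $-\infty$.

\begin{lemma}\label{lem:intervals}
An LP-type problem is nondegenerate if and only if, for every attained value $c\neq-\infty$, the level set $w^{-1}(c)$ is an interval.
In that case the bases of value other than $-\infty$ are the bottoms of these intervals.
\end{lemma}

\begin{proof}
By (L1), the bases of value $c$ are the minimal members of $w^{-1}(c)$, and only the empty set can be a basis of value $-\infty$.
So if the level sets are intervals, the problem is nondegenerate.
Conversely, if $B$ is the only basis of value $c\neq-\infty$, then every set of value $c$ contains $B$.
Hence $w^{-1}(c)=[B,\cl(B)]$ by Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Simplicial Complexes}

A \emph{complex} on a finite set $V$ is a family $K\subseteq 2^V$ closed under taking subsets; we allow the empty family.
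It is \emph{generated} by a family $\gens$ if it consists of all subsets of members of $\gens$.
A \emph{missing face} of $K$ is a minimal subset of $V$ that is not in $K$.

\begin{definition}
The \emph{lower complex} of a closed set $V$ is the complex
\[
K(V):=2^V\setminus\cell(V)=\{G\subseteq V: w(G)<w(V)\}
\]
on $V$.
\end{definition}

Suppose that $A\in K$ lies in a unique maximal member $T$ of $K$, and that $|A|\leq k$.
Removing $[A,T]$ from $K$ is an \emph{elementary $k$-collapse}.
Following Wegner \cite{Wegner}, we call $K$ \emph{$k$-collapsible} if a sequence of such steps reduces it to the empty family.

\section{Splitting the Cells of an LP-type Problem}\label{sec:splitting}

\subsection{Breaking Ties on an Example}

Two bases of equal value but different closure cause no difficulty, since we may order their cells arbitrarily.
The difficulty lies in a single cell with several minimal members.
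The smallest instance is the square example of \cite{MS}.

\begin{example}\label{ex:square}
Let $H=\{1,2,3,4\}$ be the vertices of a square in cyclic order.
Let $w(G)$ be the radius of the smallest disc containing $G$, with $w(\emptyset)=-1$.
We write $13$ for $\{1,3\}$, and so on.
The dimension is $2$.
Every cell is a single set, except for $\cell(H)$, which consists of the seven sets containing one of the diagonals $13$ and $24$.
The lower complex $K(H)$ is the $4$-cycle.

We sort the members $G$ of $\cell(H)$ by asking membership questions.
First we ask whether $1\in G$.
If not, then $G$ lies in $[24,234]$.
If so, we ask whether $3\in G$.
A negative answer leaves only $G=124$, and a positive answer puts $G$ in $[13,1234]$.
Ranking ``no'' below ``yes'' gives the order
\[
[24,234]\;<\;[124,124]\;<\;[13,1234].
\]
Giving these three intervals increasing values, and breaking the ties between the other cells arbitrarily, yields a nondegenerate refinement.
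Its dimension is $3$ because of the new basis $124$.
This cannot be avoided, by Proposition~\ref{prop:homology} below.
\end{example}

The bottom of each interval records the positive answers that lead to it.
The task in general is therefore to choose the questions so that few answers are positive.
Negative answers cost nothing.

\subsection{From Splitting Trees to Refinements}\label{sec:construction}

\begin{definition}\label{def:tree}
Let $K$ be a complex on $V$.
A \emph{splitting tree} for $K$ is a rooted binary tree whose nodes are intervals, such that:
\begin{enumerate}
\item The root is $[\emptyset,V]$.
\item For each inner node $[A,T]$ there is $h\in T\setminus A$ such that the left child is $[A,T\setminus h]$ and the right child is $[A\cup h,T]$. We say that the node is \emph{split at} $h$.
\item Each leaf is contained in $K$ or disjoint from $K$.
\end{enumerate}
Leaves disjoint from $K$ are called \emph{outer}.
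The \emph{weight} of the tree is the largest size of the bottom of an outer leaf, or $0$ if there is no outer leaf.
\end{definition}

The leaves partition $2^V$, and we order them from left to right.

Now let $(H,w)$ be an LP-type problem.
Choose a linear order on its closed sets and, for each closed set $V$, a splitting tree $\tau_V$ for $K(V)$.
For $G$ with $w(G)\neq-\infty$, let $\ell(G)$ be the leaf of $\tau_{\cl(G)}$ that contains $G$.
Define
\begin{equation}\label{eq:refinement}
w'(G):=
\begin{cases}
\bigl(w(G),\,\cl(G),\,\ell(G)\bigr) & \text{if } w(G)\neq-\infty,\\
-\infty & \text{otherwise,}
\end{cases}
\end{equation}
where triples are compared lexicographically.

\begin{theorem}\label{thm:refinement}
The pair $(H,w')$ is a nondegenerate refinement of $(H,w)$.
Its level sets of value other than $-\infty$ are the outer leaves of the trees $\tau_V$.
In particular, its dimension is at most the largest weight of these trees.
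\end{theorem}

\subsection{Overview of the Proof of Theorem~\ref{thm:A}}

By Theorem~\ref{thm:refinement}, it is enough to find a splitting tree of small weight for each lower complex.
Two properties of $K(V)$ make this possible, and both come from the bound on the size of bases.
The bases \emph{in} the cell of $V$ are the missing faces of $K(V)$, so the missing faces have at most $D$ elements.
The bases \emph{below} the cell give a generating family for $K(V)$, so few generators are needed.

At a node $[A,T]$ that still has to be split, we count the generators containing $A$.
Some missing face lies in $T$, and every generator omits an element of it.
One of its at most $D$ elements is therefore omitted by at least a $1/D$ fraction of the generators counted, and we split at that element.
A step to the right shrinks the count by this fraction, while a step to the left changes neither the count nor the bottom.
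So the number of right steps on a path is at most about $D$ times the logarithm of the number of generators.
That logarithm contributes the second factor $D$ in \eqref{eq:bound}.

\subsection{Relation to Violator Spaces and Collapsibility}

The linear order on the values plays no role in the choice of the trees.
This suggests a statement for the violator spaces of G\"artner, Matou\v{s}ek, R\"ust and \v{S}kovro\v{n} \cite{GMRS}, which have no values.
We describe them through the complement of the set of violators.

A \emph{violator space} on $H$ is a map $\cl\colon2^H\to2^H$ such that $G\subseteq\cl(G)$ for all $G$, and
\begin{equation}\label{eq:violator}
F\subseteq G\subseteq\cl(F)\quad\Longrightarrow\quad\cl(G)=\cl(F).
\end{equation}
A \emph{basis} is a set none of whose proper subsets has the same closure, and the \emph{dimension} is the largest size of a basis.
We call the space \emph{nondegenerate} if distinct bases have distinct closures.
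A violator space $\cl'$ \emph{refines} $\cl$ if $\cl'(G)\subseteq\cl(G)$ for all $G$, that is, if every violator remains a violator.

\begin{theorem}\label{thm:violator}
A violator space of dimension $D\geq1$ on $n$ constraints, in which at most $b$ bases share a closure, has a nondegenerate refinement of dimension at most \eqref{eq:bound}.
\end{theorem}

Theorem~\ref{thm:A} also restricts the topology of an LP-type problem, whether or not it is degenerate.

\begin{corollary}\label{cor:collapsible}
In the setting of Theorem~\ref{thm:A}, let $k$ be the integer part of \eqref{eq:bound}.
Then the complex $\{G\subseteq H: w(G)<c\}$ is $k$-collapsible for every value $c$.
\end{corollary}

Both statements are proved in Section~\ref{sec:consequences}.

\section{Splitting Trees of Small Weight}\label{sec:trees}

This section concerns only simplicial complexes.
If $K$ is the empty family, the tree with the single node $[\emptyset,V]$ is a splitting tree of weight $0$.
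All other cases are covered by the following.

\begin{proposition}\label{prop:halving}
Let $K$ be a complex on $V$ that is generated by $p\geq1$ sets and whose missing faces have at most $D$ elements, where $D\geq1$.
Then $K$ has a splitting tree of weight at most $1+D\ln p$.
If $D\geq2$, the weight is at most $1+\log_{D/(D-1)}p$.
\end{proposition}

\begin{proof}
Let $\gens$ be a generating family with $p$ members.
For $A\subseteq V$ put
\[
\mu(A):=|\{M\in\gens: A\subseteq M\}|,
\]
so that $A\in K$ if and only if $\mu(A)\geq1$.
We grow the tree from the root.
A node $[A,T]$ becomes a leaf if $T\in K$, in which case it is contained in $K$, or if $A\notin K$, in which case it is disjoint from $K$.

Otherwise $A\in K$ and $T\notin K$.
Choose a missing face $N\subseteq T$.
The set $N\setminus A$ is nonempty because $A\in K$, and it has at most $D$ elements.
No member of $\gens$ contains $N$, so each of the $\mu(A)$ members containing $A$ omits an element of $N\setminus A$.
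Hence some $h\in N\setminus A$ is omitted by at least $\mu(A)/D$ of them, that is,
\begin{equation}\label{eq:drop}
\mu(A\cup h)\leq\Bigl(1-\frac1D\Bigr)\mu(A).
\end{equation}
We split $[A,T]$ at this $h$.
The size of $T\setminus A$ decreases from a node to its children, so the process terminates in a splitting tree.

A left child has the same bottom as its parent.
By \eqref{eq:drop} and induction from the root, every node $[A,T]$ therefore satisfies
\begin{equation}\label{eq:invariant}
\mu(A)\leq\Bigl(1-\frac1D\Bigr)^{|A|}p,
\end{equation}
where $0^0=1$.
Let $[A,T]$ be an outer leaf, so that $A\notin K$.
It is not the root, since $\emptyset\in K$.
The bottom $A'$ of its parent lies in $K$, so the leaf is a right child and $|A|=|A'|+1$.
Applying \eqref{eq:invariant} to the parent gives
\[
1\leq\mu(A')\leq\Bigl(1-\frac1D\Bigr)^{|A|-1}p\leq e^{-(|A|-1)/D}\,p .
\]
Both bounds follow by taking logarithms.
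\end{proof}

\begin{remark}\label{rem:regular}
Let $k$ be an integer that is at least the weight of a splitting tree.
We may keep splitting outer leaves $[A,T]$ with $|A|<k$ and $A\neq T$, at arbitrary elements, until none is left.
Then every set of size at least $k$ in an outer leaf lies in one whose bottom has exactly $k$ elements.
So for every integer $k$ at least \eqref{eq:bound}, the refinement in Theorem~\ref{thm:A} can be chosen with dimension at most $k$ and \emph{regular} in the sense of \cite{GW}: every set of at least $k$ constraints has a basis of size exactly $k$.
\end{remark}

\section{Lower Complexes}\label{sec:lower}

In this section $(H,w)$ is an LP-type problem of dimension $D$, and $V$ is a closed set.

\subsection{Missing Faces and Generators}

\begin{lemma}\label{lem:missing}
The missing faces of $K(V)$ are the bases with closure $V$.
In particular, they have at most $D$ elements.
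\end{lemma}

\begin{proof}
A set $N\subseteq V$ is a missing face exactly when $w(N)=w(V)$ and all its proper subsets have smaller value.
This says that $N$ is a basis lying in $\cell(V)$.
\end{proof}

Only the constraints that occur in these bases affect the structure of $K(V)$.
This is what makes the next bound depend on $b$.

\begin{lemma}\label{lem:generators}
Suppose that $(H,w)$ is bounded, and let $U$ be the union of the missing faces of $K(V)$.
Then $K(V)$ is generated by the sets
\[
M_B:=(\cl(B)\cap U)\cup(V\setminus U),
\]
where $B$ ranges over the bases with $B\subseteq U$ and $B\in K(V)$.
\end{lemma}

\begin{proof}
A subset of $V$ lies in $K(V)$ if and only if it contains no missing face.
Since all missing faces lie in $U$, we get for $G\subseteq V$ that
\begin{equation}\label{eq:trace}
G\in K(V)\iff G\cap U\in K(V).
\end{equation}
Let $B$ be as in the statement.
We have $B\subseteq\cl(B)\cap U\subseteq\cl(B)$, so Lemma~\ref{lem:closure} shows that $M_B\cap U=\cl(B)\cap U$ has closure $\cl(B)\neq V$.
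Thus $M_B\cap U\in K(V)$, and $M_B\in K(V)$ by \eqref{eq:trace}.

Conversely, let $G\in K(V)$, and let $B$ be a basis of $G\cap U$.
Then $B\subseteq U$ and $B\in K(V)$.
Moreover $G\cap U\subseteq\cl(G\cap U)=\cl(B)$, so $G\subseteq M_B$.
\end{proof}

\begin{corollary}\label{cor:count}
Suppose that $(H,w)$ is bounded, that $D\geq1$, and that at most $b$ bases have closure $V$.
Then $K(V)$ is generated by at most $\bigl(e\min\{b,n/D\}\bigr)^D$ sets.
\end{corollary}

\begin{proof}
Put $u:=\min\{Db,n\}$, and note that $u\geq D$.
By Lemma~\ref{lem:missing} we have $|U|\leq u$.
So the number of bases contained in $U$ is at most $\sum_{i\leq D}\binom ui\leq(eu/D)^D$.
\end{proof}

Without boundedness, a set of value $-\infty$ has no closure, and we use a cruder count.

\begin{lemma}\label{lem:unbounded}
With $m$ as in Theorem~\ref{thm:B}, the complex $K(V)$ is generated by at most $m-1$ sets.
\end{lemma}

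\begin{proof}
Let $M$ range over the closed sets and the maximal sets of value $-\infty$, subject to $w(M)<w(V)$.
This excludes $V$, so there are at most $m-1$ choices.
Each $M\cap V$ lies in $K(V)$ by (L1).
Each $G\in K(V)$ is contained in some such $M$: take $M=\cl(G)$ if $w(G)\neq-\infty$, and a maximal set of value $-\infty$ containing $G$ otherwise.
\end{proof}

\subsection{A Homological Obstruction}

The following is the argument of Matou\v{s}ek \cite{M09}, in the form in which we need it.
We use reduced homology with integer coefficients.

\begin{proposition}\label{prop:homology}
Suppose that $K:=\{G\subseteq H: w(G)<w(H)\}$ contains $\emptyset$, and that $\widetilde H_q(K)\neq0$ for some $q\geq0$.
Then every nondegenerate refinement of $(H,w)$ has a basis with $q+2$ elements.
\end{proposition}

\begin{proof}
Let $w'$ be a nondegenerate refinement.
Every set outside $K$ has larger $w'$-value than every set in $K$.
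By Lemma~\ref{lem:intervals}, the family $2^H\setminus K$ is thus a union of level sets $[A_1,T_1],\dots,[A_s,T_s]$ of $w'$, which we list by increasing value.
Each $A_j$ is a nonempty basis of $w'$.
Put $K_0:=K$ and $K_j:=K_{j-1}\cup[A_j,T_j]$.
By (L1) each $K_j$ is a complex, and $K_s=2^H$.

The complex $K_j$ is the union of $K_{j-1}$ and the simplex $2^{T_j}$, which meet in $\{G\subseteq T_j: A_j\not\subseteq G\}$.
If $T_j\neq A_j$, this intersection is a cone with apex any element of $T_j\setminus A_j$, so $K_{j-1}\to K_j$ is a homotopy equivalence.
If $T_j=A_j$, then $K_j$ arises by attaching one cell of dimension $|A_j|-1$.
In that case $\widetilde H_q(K_{j-1})\to\widetilde H_q(K_j)$ is injective unless $|A_j|-1=q+1$.
Since $\widetilde H_q(K_0)\neq0$ and $\widetilde H_q(K_s)=0$, some $A_j$ has $q+2$ elements.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{The Refined Problem}

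\begin{proof}[Proof of Theorem~\ref{thm:refinement}]
The outer leaves of $\tau_V$ partition $2^V\setminus K(V)=\cell(V)$, and $w$ and $\cl$ are constant on $\cell(V)$.
So the level sets of $w'$ of value other than $-\infty$ are exactly the outer leaves of the trees $\tau_V$.
It is clear from \eqref{eq:refinement} that $w(F)<w(G)$ implies $w'(F)<w'(G)$.

We check (L1) for $w'$.
Let $F\subseteq G$.
There is nothing to prove if $w(F)=-\infty$ or $w(F)<w(G)$.
Otherwise $F$ and $G$ have the same value and, by Lemma~\ref{lem:closure}, the same closure $V$.
Suppose that $\ell(F)\neq\ell(G)$.
Consider the last node of $\tau_V$ containing both sets, and say that it is split at $h$.
Exactly one of $F$ and $G$ contains $h$, and it must be $G$.
So $F$ lies in the left child and $G$ in the right child, which gives $\ell(F)<\ell(G)$.
In all cases $w'(F)\leq w'(G)$.

We check (L2).
Let $F\subseteq G$ lie in the same outer leaf $[A,T]$, and let $w'(G\cup h)>w'(G)$.
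Then $G\cup h\notin[A,T]$, so $h\notin T$, and hence $F\cup h\notin[A,T]$.
Thus $w'(F\cup h)\neq w'(F)$, and (L1) gives $w'(F\cup h)>w'(F)$.

Therefore $(H,w')$ is an LP-type problem refining $(H,w)$.
By Lemma~\ref{lem:intervals} it is nondegenerate, and its nonempty bases are bottoms of outer leaves.
\end{proof}

\subsection{The Bounds on the Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $V$ be a closed set.
Bases with closure $V$ have value $w(V)$, so there are at most $b$ of them.
If $K(V)$ is empty, it has a splitting tree of weight $0$.
Otherwise Lemma~\ref{lem:missing}, Corollary~\ref{cor:count} and Proposition~\ref{prop:halving} give a splitting tree of weight at most
\[
1+D\ln\Bigl(\bigl(e\min\{b,n/D\}\bigr)^D\Bigr)=1+D^2\bigl(1+\ln\min\{b,n/D\}\bigr).
\]
Apply Theorem~\ref{thm:refinement} to these trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
There is a nonempty basis, so $w$ is not constant and $m\geq2$.
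The upper bound follows as in the previous proof, using Lemma~\ref{lem:unbounded} in place of Corollary~\ref{cor:count} and the second estimate of Proposition~\ref{prop:halving}.

For the lower bound, let $H$ be the disjoint union of $t$ blocks of size $D$.
Put $w(G)=0$ if $G$ contains a block, and $w(G)=-\infty$ otherwise.
Axiom (L1) is clear, and (L2) is vacuous because $0$ is the largest value.
The bases are $\emptyset$ and the blocks, so the dimension is $D$.
The only closed set is $H$.
A maximal set of value $-\infty$ omits exactly one element of each block, so $m=D^t+1$.

The complex $\{G: w(G)<w(H)\}$ is the join of $t$ copies of the boundary of a $(D-1)$-simplex, which is a sphere of dimension $(D-1)t-1$.
By Proposition~\ref{prop:homology}, every nondegenerate refinement has a basis with $(D-1)t+1$ elements.
For $D=2$ this equals the upper bound $1+\log_2(m-1)$.
For general $D$ the upper bound is at most $1+tD\ln D$, which is at most $2\ln D$ times $1+(D-1)t$.
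\end{proof}

In this example $b=t$ and $n=Dt$, so the required dimension is linear in both.
Hence the boundedness hypothesis in Theorem~\ref{thm:A} cannot be dropped.

\subsection{Violator Spaces and Collapses}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:violator}]
For each $V$ in the image of $\cl$, put $K(V):=\{G\subseteq V:\cl(G)\neq V\}$.
By \eqref{eq:violator}, this is a complex on $V$, and its missing faces are the bases with closure $V$.
Every set $G$ contains a basis with closure $\cl(G)$, namely a minimal subset with that closure.
Here \eqref{eq:violator} can take the place of Lemma~\ref{lem:closure}, so the proofs of Lemma~\ref{lem:generators} and Corollary~\ref{cor:count} apply without change.
Proposition~\ref{prop:halving} then gives a splitting tree for each $K(V)$ of weight at most \eqref{eq:bound}.

The outer leaves of all these trees partition $2^H$.
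Let $\cl'(G)$ be the top of the outer leaf containing $G$, so that $G\subseteq\cl'(G)\subseteq\cl(G)$.
If $F\subseteq G\subseteq\cl'(F)$, then $G$ lies in the same leaf as $F$, so $\cl'$ satisfies \eqref{eq:violator}.
Each leaf contains its top, so distinct leaves have distinct tops.
The fibers of $\cl'$ are therefore the outer leaves, and the bases of $\cl'$ are their bottoms.
Hence $\cl'$ is a nondegenerate refinement of the required dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:collapsible}]
Let $w'$ be the refinement from Theorem~\ref{thm:A}.
The complex $\{G: w(G)<c\}$ is the union of an initial segment of the level sets of $w'$.
Remove these level sets in decreasing order of value.
Let $[A,T]$ be the highest one that remains at some stage.
Every remaining set that contains $A$ has value at least $w'(A)$, and so lies in $[A,T]$.
Thus $T$ is the unique maximal remaining set containing $A$.
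As $|A|\leq k$, removing $[A,T]$ is an elementary $k$-collapse.
\end{proof}

\end{document}
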